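# A short proof of the limit-spectrum theorem for the periodic Neumann–Poincaré operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnetier, Dapogny and Triki described the limit spectrum of the Poincaré variational operator of an ε-periodic array of inclusions. It consists of 0, 1, a Bloch spectrum and a boundary layer spectrum, and its nontrivial part stays away from 0 and 1. We give a short proof that uses no layer potentials, two-scale convergence or Bloch measures. It covers Lipschitz inclusions and improves the boundary layer exponent from $1-1/d+s$ to $1/2$. Two formulas in the original statement are incorrect as printed. We prove the corrected versions and show that the corrections are necessary.

## 1. The theorem

### Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, and let $Y=(0,1)^d$. Let $\omega\Subset Y$ be a Lipschitz domain with $Y\setminus\overline\omega$ connected. For $0<\varepsilon\le1$ and $n\in\mathbb Z^d$, call the cell $\varepsilon(n+Y)$ *retained* if its closure lies in $\Omega$. Let $\omega_\varepsilon$ be the union of the inclusions $\varepsilon(n+\omega)$ of the retained cells, and put
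$$U_\varepsilon=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}.$$
Functions are complex valued, and $\|g\|_A$ is the $L^2(A)$ norm.

Consider a Hilbert space of functions on a set $Z$, with norm $\|u\|=\|\nabla u\|_Z$. The *Poincaré operator* of a subset $A\subset Z$ is defined by
$$\langle Tu,v\rangle=\int_A\nabla u\cdot\nabla\bar v .$$
It is self-adjoint and $0\le T\le I$. Hence, for real $\lambda$,
$$\operatorname{dist}(\lambda,\sigma(T))=\inf_{\|u\|=1}\|(T-\lambda)u\|,\qquad 
\langle (T-\lambda)u,v\rangle=\int_Z(1_A-\lambda)\nabla u\cdot\nabla\bar v. \tag{1}$$

Let $T_\varepsilon$ be the Poincaré operator of $\omega_\varepsilon$ on $H^1_0(\Omega)$. This is the variational form of the Neumann–Poincaré operator. The *limit spectrum* $\Lambda$ is the set of limits of sequences $\lambda_j\in\sigma(T_{\varepsilon_j})$ with $\varepsilon_j\to0$.

For $\eta\in\mathbb R^d$, let
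$$H_\eta=\{w\in H^1_{\rm loc}(\mathbb R^d): w(\cdot+n)=e^{2\pi i\eta\cdot n}w\ \text{ for all } n\in\mathbb Z^d\},$$
with norm $\|\nabla w\|_Y$, and taken modulo constants if $\eta\in\mathbb Z^d$. Let $S_\eta$ be the Poincaré operator of $\omega$ on $H_\eta$. The *Bloch spectrum* is
$$\sigma_B=\overline{\bigcup\nolimits_\eta\sigma(S_\eta)}.$$
It contains the *cell spectrum* $\sigma(S_0)$. It also contains 0 and 1, as functions supported outside or inside the inclusions show.

The *boundary layer spectrum* $\sigma_{\partial\Omega}$ of [1] consists of the $\lambda\in\Lambda\cap(0,1)$ with the following property. Whenever $\varepsilon_j\to0$, $\lambda_j\to\lambda$, $T_{\varepsilon_j}u_j=\lambda_ju_j$ and $\|u_j\|=1$, one has
$$\varepsilon_j^{-(1-1/d+s)}\|\nabla u_j\|_{U_{\varepsilon_j}}\to\infty\qquad\text{for every }s>0. \tag{2}$$

**Theorem 1.**

**(a)** There are $m>0$ and $M<1$, depending only on $\omega$ and defined in (3), such that $\sigma(T_\varepsilon)\subset\{0,1\}\cup[m,M]$ for every $\varepsilon$.

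**(b)** If $\lambda\in\sigma_B$, then $\operatorname{dist}(\lambda,\sigma(T_\varepsilon))\to0$ as $\varepsilon\to0$.

**(c)** For each $\gamma>0$ there is $c>0$, independent of $\varepsilon$, such that $T_\varepsilon u=\lambda u$ and $\operatorname{dist}(\lambda,\sigma_B)\ge\gamma$ imply
$$\|\nabla u\|_{U_\varepsilon}\ge c\,\varepsilon^{1/2}\,\|\nabla u\|_\Omega .$$

Consequently
$$\Lambda=\{0,1\}\cup\sigma_B\cup\sigma_{\partial\Omega}\ \subset\ \{0,1\}\cup[m,M].$$

The last assertion follows at once from the three parts. By (b), $\sigma_B\subset\Lambda$. By (c), every point of $\Lambda\setminus\sigma_B$ satisfies (2), because $1-1/d\ge1/2$.

### Previous work

The theorem is due to Bonnetier, Dapogny and Triki [1, Theorems 4.2, 4.3, 4.4 and 4.20], for $C^2$ inclusions and with (2) in place of (c). My numbering and comments refer to the 2017 arXiv text, which I have not compared with the journal version.

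Their proof follows the Bloch wave method of Allaire and Conca [2]. It starts from layer potential theory. For the Bloch inclusion it unfolds $T_\varepsilon$ over packs of $K^d$ cells and identifies a strong two-scale limit for each $K$. For completeness it expands in Bloch eigenfunctions, passes to limit Bloch measures, and shows that these do not all vanish. Both steps invoke a continuity theorem for the Bloch eigenvalues. I know of no other proof of the decomposition.

Uniform bounds like (a) were also obtained by Bunoiu and Ramdani [3] and by Bunoiu, Chesnel, Ramdani and Rihani [4]. Fu and Jing [5] obtained them for elasticity with Lipschitz inclusions. Ruiz [6] recently described bands and edge states for a different geometry, self-similar chains.

### What is new

The main contribution is the proof of (b) and (c). Each comes from (1) and one cut-off identity. For (b) we cut off a Bloch wave, and for (c) we cut off the test function. No eigenfunction expansion and no regularity in $\eta$ is needed. This also gives the exponent $1/2$ and allows Lipschitz inclusions.

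The ingredients are classical. Truncating waves is the method of Weyl and Shnol. Placing $\Omega$ in a large periodic box and cutting off the test function is also the first step of the completeness proof in [1], which follows [2]. Here (1) replaces all the later steps. The proof of (a) is the cell-by-cell extension argument going back to [7], and I claim no novelty for it.

**Section 2 is the whole proof of Theorem 1.** The appendices only compare its statement with that of [1], from which it differs in two places.

1. The formula printed in [1] for $m$ has the value 0. Our $m$ is positive, and our $M$ is the same as theirs (Appendix A).
2. In [1] the Bloch spectrum is written as a union of intervals $[\min_\eta\lambda_k(\eta),\max_\eta\lambda_k(\eta)]$. This relies on continuity of the eigenvalues, which can fail at $\eta\in\mathbb Z^d$. Appendix A proves the correct interval formula. Appendix B shows that with the printed intervals the theorem is false.

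## 2. Proof of Theorem 1

### Proof of (a)

For $v\in H^1(Y)$, define two functions of least energy:

- $v^\flat\in H_0^1(Y)$, subject to $\nabla v^\flat=\nabla v$ on $\omega$;
- $v^\sharp\in H^1(Y)$, subject to $v^\sharp=v$ on $Y\setminus\omega$.

Let $m$ and $1-M$ be the best constants in
$$m\|\nabla v^\flat\|_Y^2\le\|\nabla v\|_\omega^2,\qquad (1-M)\|\nabla v^\sharp\|_Y^2\le\|\nabla v\|_{Y\setminus\omega}^2. \tag{3}$$
Both are positive. Indeed, subtract from $v$ its mean on $\omega$, respectively on $Y\setminus\omega$, and apply the Poincaré–Wirtinger inequality and Sobolev extension from that set, with a fixed cut-off in the first case.

Given $u\in H^1_0(\Omega)$, make these replacements in each retained cell. Outside the retained cells put $u^\flat=0$ and $u^\sharp=u$. Both functions lie in $H^1_0(\Omega)$, and
$$u-u^\flat\in\ker T_\varepsilon,\qquad u-u^\sharp\in\ker(I-T_\varepsilon).$$
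If $u\perp\ker T_\varepsilon$, then $\|u\|\le\|u^\flat\|$. Summing the scale-invariant inequality (3) over the cells gives $m\|u\|^2\le\langle T_\varepsilon u,u\rangle$. Thus $\sigma(T_\varepsilon)$ misses $(0,m)$. The same argument with $u^\sharp$ shows that $\sigma(I-T_\varepsilon)$ misses $(0,1-M)$. ∎

### The cut-off

Put
$$\zeta=\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon\},\qquad D_\varepsilon=\varepsilon(\mathbb Z^d+\omega),\qquad R_\varepsilon=(D_\varepsilon\cap\Omega)\setminus\omega_\varepsilon .$$
Thus $R_\varepsilon$ is the part of $\Omega$ covered by the omitted inclusions. It lies within $\sqrt d\,\varepsilon$ of $\partial\Omega$. For $v\in H^1(\Omega)$ we have $\zeta v\in H^1_0(\Omega)$ and
$$\|\nabla((1-\zeta)v)\|_\Omega\le\|\nabla v\|_{U_\varepsilon}+\varepsilon^{-1}\|v\|_{U_\varepsilon}. \tag{4}$$

Since $\partial\Omega$ is Lipschitz, only $O(\varepsilon^{1-d})$ cells meet $U_\varepsilon\cup R_\varepsilon$, and
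$$\|v\|_{U_\varepsilon}\le C\varepsilon^{1/2}\|v\|_{H^1(\Omega)}. \tag{5}$$
To see (5), work in a boundary chart. Each vertical segment meets $U_\varepsilon$ in a set of length $O(\varepsilon)$, and $H^1$ embeds in $L^\infty$ on the segment.

### Proof of (b)

It suffices to treat $\lambda\in\sigma(S_\eta)$. Take $w\in H_\eta$ with $\|w\|=1$, and let $f=(S_\eta-\lambda)w$. For $\phi\in C_c^\infty(\mathbb R^d)$, test this equation with $\sum_n e^{-2\pi i\eta\cdot n}\phi(\cdot+n)\in H_\eta$. This gives
$$\operatorname{div}\big((1_{D_1}-\lambda)\nabla w\big)=\Delta f\quad\text{in }\mathbb R^d .$$
Put $w_\varepsilon=\varepsilon w(\cdot/\varepsilon)$ and $f_\varepsilon=\varepsilon f(\cdot/\varepsilon)$. Then, for $v\in H^1_0(\Omega)$,
$$\langle(T_\varepsilon-\lambda)(\zeta w_\varepsilon),v\rangle
=\int_\Omega\nabla f_\varepsilon\cdot\nabla\bar v
-\int_{R_\varepsilon}\nabla w_\varepsilon\cdot\nabla\bar v
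-\int_\Omega(1_{\omega_\varepsilon}-\lambda)\nabla((1-\zeta)w_\varepsilon)\cdot\nabla\bar v .$$
The functions $|w|$, $|\nabla w|$ and $|\nabla f|$ are periodic. Counting cells and using (4), we find that the last two terms are $O(\varepsilon^{1/2})\|v\|$, and that
$$\|\zeta w_\varepsilon\|^2\to|\Omega|,\qquad\|\nabla f_\varepsilon\|_\Omega^2\to|\Omega|\,\|f\|^2 .$$
By (1),
$$\limsup_{\varepsilon\to0}\operatorname{dist}(\lambda,\sigma(T_\varepsilon))\le\|(S_\eta-\lambda)w\|.$$
The infimum of the right side over $w$ is 0. ∎

### Proof of (c)

Choose an integer $N$ with $N\varepsilon>\operatorname{diam}\Omega$, and regard $\Omega$ as a subset of the torus $Q=\mathbb R^d/N\varepsilon\mathbb Z^d$. Let $S$ be the Poincaré operator of $D_\varepsilon$ on $H^1(Q)/\mathbb C$.

The translations by $\varepsilon\mathbb Z^d$ form a finite abelian group of unitary operators commuting with $S$. Up to scaling, their joint eigenspaces are the $H_\eta$ with $\eta\in N^{-1}\mathbb Z^d/\mathbb Z^d$, and $S$ acts on them as $S_\eta$. Hence $\sigma(S)\subset\sigma_B$.

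Let $u$ and $\lambda$ be as in (c), with $\|u\|=1$, and extend $u$ by zero to $Q$. Take $v\in H^1(Q)/\mathbb C$ with $\|v\|\le1$. Choose its representative with $\int_\Omega v=0$, so that $\|v\|_{H^1(\Omega)}\le C$. Subtracting the identity $\langle(T_\varepsilon-\lambda)u,\zeta v\rangle=0$ gives
$$\langle(S-\lambda)u,v\rangle=\int_{U_\varepsilon}(1_{\omega_\varepsilon}-\lambda)\nabla u\cdot\nabla((1-\zeta)\bar v)+\int_{R_\varepsilon}\nabla u\cdot\nabla\bar v .$$
Therefore, by (1), (4) and (5),
$$\gamma\le\|(S-\lambda)u\|\le C\varepsilon^{-1/2}\|\nabla u\|_{U_\varepsilon}+\|\nabla u\|_{R_\varepsilon}. \tag{6}$$

This already proves (c) for a layer of width $\sqrt d\,\varepsilon$. To reach width exactly $\varepsilon$ we must control the omitted inclusions outside $U_\varepsilon$, a point not treated in [1]. Unique continuation does this.

**Lemma 2.** For each $\delta>0$ there is $C_\delta$, independent of $\varepsilon$, such that every $g\in L^2(\Omega)$ that is harmonic in $\Omega\setminus\overline{\omega_\varepsilon}$ satisfies
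$$\|g\|_{R_\varepsilon}\le\delta\|g\|_\Omega+C_\delta\|g\|_{U_\varepsilon}.$$

*Proof.* The constants will not depend on $\Omega$, so we may rescale to $\varepsilon=1$. Let $r=\operatorname{dist}(\omega,\partial Y)<1/2$, and let $x\in R_1\setminus U_1$.

The closed cell containing $x$ contains a point outside $\Omega$. Move in a straight line from $x$ towards that point, and stop at the first $z$ with $\operatorname{dist}(z,\partial\Omega)=1/2$. Then $B(z,r)\subset U_1$. The tube $W=[x,z]+B(0,r)$ lies in $\Omega$. It misses $\overline{\omega_1}$, because $[x,z]$ lies in the closure of a cell that is not retained.

For functions harmonic on any such tube,
$$|g(x)|^2\le\delta\|g\|_W^2+C_\delta\|g\|_{B(z,r)}^2. \tag{7}$$
Otherwise, translating $x$ to 0, we find points $z_j$ with $|z_j|\le\sqrt d$ and harmonic functions $g_j$ with $|g_j(0)|=1$, $\|g_j\|_{W_j}^2\le1/\delta$ and $\|g_j\|_{B(z_j,r)}\to0$. Along a subsequence, $z_j$ converges and $g_j$ converges locally uniformly on the limit tube. The limit is harmonic, vanishes on a ball, and has modulus 1 at 0. This contradicts analyticity.

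The right side of (7) is at most $\int_{\Omega\cap B(x,\sqrt d+1)}(\delta+C_\delta1_{U_1})|g|^2$. Integrate over $x\in R_1\setminus U_1$, apply Fubini's theorem, and rename $\delta$. ∎

Since $0\in\sigma_B$, we have $\lambda\ne0$, so $u$ is harmonic in $\Omega\setminus\overline{\omega_\varepsilon}$. Lemma 2, applied to the components of $\nabla u$, gives
$$\|\nabla u\|_{R_\varepsilon}\le\gamma/2+C_\gamma\|\nabla u\|_{U_\varepsilon}.$$
Inserting this in (6) proves (c), and with it Theorem 1. ∎

*Remark.* A spectral point need not be an eigenvalue. However, for each nonzero $\lambda\in\sigma(T_\varepsilon)$ there are unit vectors $u\perp\ker T_\varepsilon$ with $\|(T_\varepsilon-\lambda)u\|\le\varepsilon$. They are harmonic off the inclusions and satisfy (6) with an extra term $O(\varepsilon^{1/2})$. So (c) holds for them too when $\varepsilon$ is small.

## Appendix A. Comparison with the original statement

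### The constants

In [1], $m$ and $M$ are defined as the extreme values of $q(w)=\|\nabla w\|_\omega^2/\|\nabla w\|_Y^2$. There $w$ ranges over the nonconstant functions in $H^1(Y)$ that are harmonic off $\partial\omega$ and have zero total exterior flux through $\partial\omega$.

Our $M$ is the supremum of $q$ over all nonconstant $w$ harmonic in $\omega$. Minimizing the energy outside $\omega$ can only increase $q$, and it produces a function of their class. So the two values of $M$ agree.

Their class contains $e^{ky_1}\cos ky_2$, for which $q\to0$ as $k\to\infty$ because $\omega\Subset Y$. So their formula gives $m=0$. The Dirichlet condition on $\partial Y$ in (3) repairs this.

### The bands

Now let $\omega$ be $C^2$, as in [1]. List the eigenvalues of $S_\eta$ in $(0,\frac12)$ as $\lambda_1^-(\eta)\le\lambda_2^-(\eta)\le\cdots$, and those in $(\frac12,1)$ as $\lambda_1^+(\eta)\ge\lambda_2^+(\eta)\ge\cdots$. Complete a finite list with copies of $\frac12$. The proof below also justifies this listing.

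**Proposition 3.** The functions $\lambda_k^\pm$ are continuous on $\mathbb R^d\setminus\mathbb Z^d$, and
$$\sigma_B=\sigma(S_0)\cup\bigcup_{k,\pm}\Big[\inf_{\eta\notin\mathbb Z^d}\lambda_k^\pm(\eta),\ \sup_{\eta\notin\mathbb Z^d}\lambda_k^\pm(\eta)\Big]. \tag{8}$$

*Proof.* Let $X$ be the space of harmonic functions in $H^1(\omega)/\mathbb C$, with norm $\|f\|=\|\nabla f\|_\omega$. Define $E_D(f)$, $E_\eta(f)$ and $E_N(f)$ as the least value of $\|\nabla w\|_Y^2$ subject to $\nabla w=\nabla f$ on $\omega$, with $w$ in $H_0^1(Y)$, $H_\eta$ and $H^1(Y)$ respectively. Then
$$\|f\|^2\le E_N(f)\le E_\eta(f)\le E_D(f)\le\|f\|^2/m. \tag{9}$$
The minimizers in $H_\eta$ form the orthogonal complement of $\ker S_\eta\oplus H^1_0(\omega)$, and $H_0^1(\omega)=\ker(I-S_\eta)$. So the nontrivial part of $S_\eta$ has Rayleigh quotient $\|f\|^2/E_\eta(f)$ on $X$.

*Accumulation at $\frac12$.* We use a reflection argument familiar from T-coercivity [8]. Normal reflection across $\partial\omega$ is $C^1$, and its differential is orthogonal on $\partial\omega$. In a thin collar it therefore changes energies by a factor arbitrarily close to 1.

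Let $f_j\rightharpoonup0$ in $X$, with $\|f_j\|=1$ and mean zero. By Rellich's theorem, the $f_j$ and their minimizing extensions in $H^1(Y)$ tend to 0 in $L^2$, so errors from a fixed cut-off vanish in the limit. Reflecting $f_j$ outwards and cutting off gives $\limsup E_D(f_j)\le2$. Reflecting the minimizing extension inwards, cutting off, and using Dirichlet's principle gives $\liminf E_N(f_j)\ge2$.

By Weyl's criterion, the operators given by the three quotients $\|f\|^2/E(f)$ have essential spectrum $\{\frac12\}$. By (9) and the min-max principle, $\lambda_k^\pm(\eta)$ lies between the corresponding values for $E_D$ and $E_N$. Hence it tends to $\frac12$ uniformly in $\eta$ as $k\to\infty$.

*Continuity.* Fix a smooth $\psi:\overline Y\to\mathbb R^d$ with $\psi=0$ on $\omega$ and $\psi(y)=y$ near $\partial Y$. Multiplication by $e^{2\pi i(\eta'-\eta)\cdot\psi}$ on $Y$ maps $H_\eta$ to $H_{\eta'}$ and changes nothing on $\omega$. Fourier series give
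$$2\pi\operatorname{dist}(\eta,\mathbb Z^d)\|w\|_Y\le\|\nabla w\|_Y\qquad(w\in H_\eta).$$
Thus $E_{\eta'}\le(1+C|\eta-\eta'|)E_\eta$ for $\eta,\eta'$ in any compact subset of $\mathbb R^d\setminus\mathbb Z^d$. Continuity follows by min-max.

Since $\mathbb R^d\setminus\mathbb Z^d$ is connected, each interval in (8) is the closure of the range of $\lambda_k^\pm$ on that set. These intervals shrink to $\frac12\in\sigma(S_0)$, so the right side of (8) is closed. This proves (8). ∎

Write $\sigma_B^*$ for the set printed in [1], with $0,\frac12,1$ included:
$$\sigma_B^*=\{0,\tfrac12,1\}\cup\bigcup_{k,\pm}\Big[\inf_{\eta\in[0,1]^d}\lambda_k^\pm(\eta),\ \sup_{\eta\in[0,1]^d}\lambda_k^\pm(\eta)\Big].$$
By (8), $\sigma_B\subset\sigma_B^*$. Theorem 1 therefore always gives the completeness inclusion $\Lambda\subset\sigma_B^*\cup\sigma_{\partial\Omega}$ of [1]. Moreover $\sigma_B=\sigma_B^*$ whenever the eigenvalues are continuous at $\eta=0$, as [1, Theorem 4.19] asserts they are. In general both that assertion and the inclusion $\sigma_B^*\subset\Lambda$ fail, as we now show.

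## Appendix B. The value η = 0 must be kept out of the intervals

Singular behaviour at zero quasi-momentum is familiar for dipolar lattice sums [9]. The example uses nearly touching discs, whose resonances were studied for a single pair in [10].

**Proposition 4.** Let $\Omega=(0,1)^2$, and let $\omega$ be the disc of radius $r=\frac12e^{-h^2}$ centred in $Y$. There are absolute constants $c,C>0$ such that, for all small $h>0$, the numbers
$$\alpha=1-ch,\qquad\beta=1-\frac{Ch}{\log(1/h)}$$
satisfy
$$\lambda_1^+(0)\le\alpha<\beta\le\lambda_1^+(\eta)\quad(\eta\notin\mathbb Z^2),\qquad \sigma(T_\varepsilon)\cap(\alpha,\beta)=\emptyset\quad(\varepsilon<1/3).$$
Thus $(\alpha,\beta)$ lies in $\sigma_B^*$ and is disjoint from $\Lambda$.

*Proof.* Rescale to unit cells. The domain becomes $G=(0,1/\varepsilon)^2$. The retained cells tile $[1,N]^2$, where $N=\lceil1/\varepsilon\rceil-1$. This square has $p=(N-2)^2$ interior lattice points.

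We work with functions harmonic in the discs. In $H^1_0(G)$ they form the invariant subspace $\mathcal H=\ker(I-T_\varepsilon)^\perp$. In $H_\eta$ the supremum of their Rayleigh quotients is $\lambda_1^+(\eta)$.

In one cell, let $J_{\rm in}$ and $J_{\rm out}$ be the Dirichlet energies inside and outside the disc. Write points as $re^{t+i\theta}$ relative to the centre. In these conformal coordinates the part of the cell outside the disc is $0<t<g(\theta)$, where
$$g(\theta)=h^2-\log\max(|\cos\theta|,|\sin\theta|).$$
We have $|g'|\le1$ and $h^2+\frac12\operatorname{dist}(\theta,\frac\pi2\mathbb Z)^2\le g\le1$.

*Step 1: a cell estimate.* Put $w(\theta,s)=u|_{t=sg(\theta)}$ for $0<s<1$. The chain rule gives
$$\iint\big(g|w_\theta|^2+g^{-1}|w_s|^2\big)\,d\theta\,ds\le3J_{\rm out}.$$
Expand $w=\sum_k w_k(s)e^{ik\theta}$. Then
$$J_{\rm in}=2\pi\sum_k|k||w_k(0)|^2,\qquad|w_k(0)|^2\le\int_0^1\big(|w_k|^2+2|w_k||w_k'|\big)\,ds.$$
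Hence
$$hJ_{\rm in}\le\iint\big(|w|^2+2h^2|w_\theta|^2+|w_s|^2\big)\le\iint|w|^2+6J_{\rm out}.$$
On each of the eight octants apply Hardy's inequality,
$$\int_0^{\pi/4}|F-F(\pi/4)|^2\,d\theta\le4\int_0^{\pi/4}\theta^2|F'|^2\,d\theta.$$
It bounds $\iint|w|^2$ by $CJ_{\rm out}$ plus a constant times the integrals of $|u|^2$ over the four diagonal segments from the disc to the corners.

The segment ending at the corner $n$ is a radius of the ball $K_n=B(n,2^{-1/2}-r)$. These balls miss all the discs, and their radius lies between $1/5$ and $1/4$. The trace theorem gives
$$hJ_{\rm in}\le CJ_{\rm out}+C\sum_{\text{corners }n}\|u\|_{H^1(K_n)}^2. \tag{10}$$

*Step 2: upper bounds.* If $u$ is periodic, subtract its mean on $K_0$. Then (10) and the Poincaré–Wirtinger inequality give $hJ_{\rm in}\le CJ_{\rm out}$. So $\lambda_1^+(0)\le\alpha$ for a suitable $c$.

Now let $u\in\mathcal H$, extended by zero, have mean zero on $K_n$ for each of the $p$ interior lattice points. At those points we argue as before. If $n\in\partial[1,N]^2$, slide $K_n$ a distance 2 in an outward coordinate direction. It meets no retained disc and ends outside $G$, where $u=0$. So $\|u\|_{H^1(K_n)}^2$ is at most a constant times the energy in the swept region. These regions have bounded overlap.

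Summing (10) gives $h\|\nabla u\|^2_{\rm discs}\le C\|\nabla u\|_{G\setminus\rm discs}^2$. After decreasing $c$ if necessary, the Rayleigh quotient is therefore at most $\alpha$ on a subspace of $\mathcal H$ of codimension at most $p$.

*Step 3: lower bounds.* Given numbers $(a_n)_{n\in\mathbb Z^2}$, define $u_a$ cell by cell. Outside the disc, $u_a=F(\theta)$, where $F$ is continuous and equals $a_n$ in the direction of the corner $n$. We take $F$ affine on the four arcs $|\theta-j\pi/2|<h$ and constant between them. Inside the disc, $u_a$ is the harmonic extension. By mirror symmetry the pieces agree on the cell sides.

Let $b_0,\dots,b_3$ be the increments of $F$ on the four arcs. Since $g\le2h^2$ on these arcs,
$$J_{\rm out}=\int g|F'|^2\,d\theta\le h\sum_j|b_j|^2 .$$
For $k\ge1$, the Fourier coefficients of $F$ satisfy
$$|F_k|=\frac1{2\pi k}\,\Big|\frac{\sin kh}{kh}\Big|\,\Big|\sum_jb_j(-i)^{jk}\Big| .$$
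Over any four consecutive $k$, the squares of the last factor add up to $4\sum|b_j|^2$. Summing over $1\le k\le1/h$ gives $J_{\rm in}\ge c'\log(1/h)\sum|b_j|^2$. So the Rayleigh quotient of a nonconstant $u_a$ is at least $\beta$, for a suitable $C$.

Taking $a_n=e^{2\pi i\eta\cdot n}$ gives $\lambda_1^+(\eta)\ge\beta$ for $\eta\notin\mathbb Z^2$. Taking $a$ supported on the interior lattice points gives a $p$-dimensional subspace of $\mathcal H$ on which the quotient is at least $\beta$.

*Step 4: counting.* For small $h$ we have $\alpha<\beta$. By Step 2, the spectral subspace of $T_\varepsilon|_{\mathcal H}$ for $(\alpha,1]$ has dimension at most $p$. By Step 3, the one for $[\beta,1]$ has dimension at least $p$. So there is no spectrum in $(\alpha,\beta)$. ∎
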